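\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Inverse grating problem]{An Inverse Obstacle Problem for Diffraction Gratings with Specular Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

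\begin{document}

\begin{abstract}
We consider the recovery of a sound-soft diffraction grating from far-field data at one frequency. The grating is the graph of a periodic Lipschitz function on $\R^m$, $m\ge1$. Only finitely many diffracted orders reach the far field, and for long waves only the specular order does. We prove that the specular reflection coefficient, known for a set of incident directions of positive measure, determines the profile up to a horizontal translation and the inversion $x\mapsto-x$. Both ambiguities are unavoidable, and there is no restriction on the frequency or on the size of the profile. The proof treats the radiation condition as the nonlocal operator $(-\Delta_x-\kappa^2)^{1/2}$. Its antilocality turns the measured coefficient into all principal minors of the reflection matrix, evanescent modes included. A coupling theorem for these modes then identifies the states of two gratings up to phases, and Rellich identities recover the profile.
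\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fractional powers of the Laplacian are antilocal, and so a very small amount of data can determine a solution everywhere. This underlies the uniqueness theorems for the fractional Calder\'on problem \cite{GSU}, including those with one input \cite{GRSU} or one observation point \cite{HarrachLin}. Uhlmann and Zimmermann \cite{UZ} observed that the mechanism is not disturbed when the equation holds only on an unknown set. They first identify the state by antilocality, without locating the free boundary, and only afterwards compare the two equations. Here an analogue of antilocality plays a similar role in a problem of classical scattering theory, in which the nonlocal operator comes from the radiation condition.

Let $\Lambda\subset\R^m$ be a lattice, $\T=\R^m/\Lambda$, and let $L=\{j\in\R^m: j\cdot\Lambda\subset2\pi\Z\}$ be the dual lattice. A \emph{profile} is a real Lipschitz function $f$ on $\T$. Fix a wave number $\kappa>0$. For $\alpha\in\R^m$ and $j\in L$ put $\xi_j=\alpha+j$. We call $\alpha$ \emph{regular} if $|\xi_j|\ne\kappa$ for all $j$, and then set
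\begin{equation}\label{eq:physical}
 t_j=\begin{cases}\sqrt{|\xi_j|^2-\kappa^2},&|\xi_j|>\kappa\quad(j\text{ is \emph{evanescent}}),\\
 -i\sqrt{\kappa^2-|\xi_j|^2},&|\xi_j|<\kappa\quad(j\text{ is \emph{propagating}}).\end{cases}
\end{equation}
A function $u$ is \emph{quasiperiodic} if $e^{-i\alpha\cdot x}u$ is $\Lambda$-periodic in $x$. For $|\alpha|<\kappa$, the plane wave $e^{i\alpha\cdot x+t_0y}$ produces a unique quasiperiodic field with
\begin{equation}\label{eq:direct}
\begin{cases}
 (\Delta+\kappa^2)u=0&\text{for }y>f(x),\\
 u=0&\text{for }y=f(x),\\
 u=e^{i\alpha\cdot x+t_0y}+\sum_{j\in L}r_j^f(\alpha)e^{i\xi_j\cdot x-t_jy}&\text{for }y>\max f.
\end{cases}
\end{equation}
The far field consists of the finitely many $r_j^f(\alpha)$ with $j$ propagating, and $r_0^f$ is the \emph{specular reflection coefficient}. The inverse problem is to find $f$ from the far field at the fixed wave number $\kappa$.

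The established uniqueness theorems for gratings use the field on a plane above the surface, and hence the evanescent coefficients as well. With such data, Kirsch \cite{Kirsch} proved uniqueness from all quasiperiodic incident waves, and Bao \cite{Bao} from one plane wave in an absorbing medium; see \cite{Ammari} for doubly periodic structures. Hettlich and Kirsch \cite{HK} need finitely many frequencies if the height is bounded a priori. Polygonal and polyhedral gratings are treated in \cite{ESY,BZZ}. The closest result is that of Xu, Hu, Zhang and Zhang \cite{XHZZ}, who determine a periodic curve from the near fields of infinitely many plane waves of one frequency. To our knowledge it has remained open, in every dimension, whether the far field at one frequency determines a general profile, even if all propagating orders are known for all directions.

The question has a practical and a mathematical side. Angle-resolved scatterometry infers the shape of subwavelength gratings from the dependence of the zeroth order on the angle of incidence \cite{RMNM}, and one would like to know whether this order carries the shape at all. Mathematically, $r_0^f$ and $f$ both depend on $m$ variables. The specular problem is thus formally determined, like Schiffer's problem of finding a bounded obstacle from one incident wave.

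For a bounded obstacle, Rellich's lemma recovers the field from its far-field pattern, and the classical uniqueness proofs start there. For a grating this step is missing, because the evanescent part of \eqref{eq:direct} leaves no trace at infinity. Linearization does not replace it: at a flat surface the first variation of $r_0^f$ sees only the mean of $f$.

The nonlocal point of view supplies the missing step. On a plane above the grating, the trace of $u$ formally solves
\[
 \bigl((-\Delta_x-\kappa^2)^{1/2}+\Lambda_f\bigr)u=g,
\]
where $\Lambda_f$ is the Dirichlet-to-Neumann map of the unknown layer underneath and $g$ comes from the incident wave. The antilocality theorem of \cite{GSU} does not apply, since no field is known on an open set. We use instead its source on the Fourier side, the branching of the symbol \cite{SG}. Each $t_j$ branches as a function of $\alpha\in\C^m$, whereas the contribution of the layer is single valued, whatever its shape. An identity between measured coefficients therefore survives a change of sign of any $t_j$. If $R^1,R^2$ are the infinite reflection matrices of two gratings with the same specular coefficient, this gives
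\[
 \det R^1[S,S]=\det R^2[S,S]\qquad\text{for every finite }S\subset L.
\]
The link between sign changes and minors is known in multichannel scattering from the work of Le Couteur and Newton \cite{LeCouteur,Newton}.

Suppose for the moment that $R^2=\Theta R^1\Theta^{-1}$ with $\Theta$ diagonal and unitary, so that the states of the two gratings agree up to a phase in each mode. The Rellich identities do not see these phases. Comparing them, we obtain a unitary operator $U$ with
\[
 (U\,\nabla f_1-\nabla f_2\,U)\psi=0
\]
for the boundary flux $\psi$ of every state. This resembles the identity $(q_1-q_2)u=0$ in \cite{UZ}. We show that $U$ also commutes with differentiation, which makes $f_2$ a translate of $f_1$ (Theorem \ref{thm:states}).

To pass from the minors to $\Theta$ we use a theorem of Loewy \cite{Loewy}. It requires that the modes cannot be split into two groups which interact through a matrix of rank one. In Section \ref{sec:coupling} we rule out all such splittings for every profile, apart from a harmless one when $m=1$.

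These steps lead to the main result, Theorem \ref{thm:global}. For every $m\ge1$, every $\kappa>0$, and every set $W\subset\{|\alpha|<\kappa\}$ of regular points with positive measure,
\[
 r_0^{f_1}=r_0^{f_2}\ \text{ on }W
 \quad\Longleftrightarrow\quad
 f_2=f_1(x_0\pm\cdot\,)\ \text{ for some }x_0\in\R^m\text{ and one of the signs}.
\]
If enough further orders propagate, they remove the ambiguity (Corollary \ref{cor:far}).

Section \ref{sec:direct} treats the direct problem and introduces the reflection matrix. Section \ref{sec:ucp} contains the antilocality theorem, and Section \ref{sec:states} the recovery of the profile from the states. Section \ref{sec:coupling} proves the coupling theorem and global uniqueness, and closes with a comment on perturbative methods.

\section{The grating problem}\label{sec:direct}

\subsection{Functional-analytic setup}

We give $\T$ total measure one and write $\hat f(p)=\int_\T e^{-ip\cdot x}f\,dx$. Adding a constant $c$ to $f$ multiplies $r_j^f$ by $e^{(t_0+t_j)c}$. After a common vertical shift we may therefore assume that all profiles under consideration are negative. Let
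\[
 D=\{(x,y)\in\T\times\R: f(x)<y<0\},\qquad
 V=\{v\in H^1(D): v=0\text{ on }y=f(x)\},
\]
and let $\hat v_j$ be the Fourier coefficients of $v(\cdot,0)$.

We need complex $\alpha$ and other branches of \eqref{eq:physical}. The quadrics $Q_j=\{\alpha\in\C^m:\xi_j\cdot\xi_j=\kappa^2\}$ form a locally finite family, so the complement of their union $Q$ is connected. Let $\ZZ$ be the set of pairs $z=(\alpha,t)$ with $\alpha\in\C^m\setminus Q$ and $t=(t_j)_{j\in L}$ such that
\[
 t_j^2=\xi_j\cdot\xi_j-\kappa^2\ \text{ for all }j,\qquad \Re t_j>0\ \text{ for all but finitely many }j.
\]
This is a covering space of $\C^m\setminus Q$, and $t_j=|j|+O(1)$ locally uniformly on it. A point is \emph{physical} if $\alpha$ is real and $t$ is given by \eqref{eq:physical}. For $z\in\ZZ$ and $v,\phi\in V$ put
\[
 \B_z(v,\phi)=\int_D\Bigl((\nabla_xv+i\alpha v)\cdot(\nabla_x\bar\phi-i\alpha\bar\phi)+\partial_yv\,\partial_y\bar\phi-\kappa^2v\bar\phi\Bigr)+\sum_{j\in L}t_j\hat v_j\overline{\hat\phi_j}.
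\]
This is a compact perturbation of a fixed coercive form. It therefore defines a holomorphic family of Fredholm operators of index zero from $V$ to its antidual.

We call $z$ \emph{good} if this operator is invertible for each of the finitely many profiles under consideration. By analytic Fredholm theory, if a component of $\ZZ$ contains a good point, then its good points form the complement of a proper analytic subset. This complement is open, dense and connected, and the inverses are holomorphic on it.

At a good point let $v_l\in V$ solve $\B_z(v_l,\phi)=\overline{\hat\phi_l}$ for all $\phi\in V$. We define
\[
 G_{jl}=\widehat{(v_l)}_j,\qquad R_{jl}=G_{jl}-\frac{\delta_{jl}}{2t_j},
\]
and call $R$ the \emph{reflection matrix}. Its submatrix with rows in $I$ and columns in $J$ is written $R[I,J]$.

\begin{lemma}[Symmetries]\label{lem:sym}
Let $(\alpha,t)$ be good.
\begin{enumerate}[(i)]
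\item For $p\in L$, the point $(\alpha+p,t_{\cdot+p})$ is good and $R_{jl}(\alpha+p,t_{\cdot+p})=R_{j+p,l+p}(\alpha,t)$.
\item The profile $f(\cdot+x_0)$ has the reflection matrix $(e^{i(j-l)\cdot x_0}R_{jl})$.
\item The profile $f(-\,\cdot)$ has the reflection matrix $R^T$.
\item If $\alpha$ is real, then $(\alpha,\bar t)$ is good and $R(\alpha,\bar t)=R(\alpha,t)^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii), substitute $e^{ip\cdot x}v$ and $v(x+x_0,y)$ in the form. For (iii), let $Jv(x,y)=\overline{v(-x,y)}$. The Fourier coefficients of $Jv$ are the conjugates of those of $v$, and the form of $f(-\,\cdot)$ takes the value $\B_z(v,\phi)$ at $(J\phi,Jv)$. For (iv), the forms at $(\alpha,t)$ and $(\alpha,\bar t)$ are adjoint.
\end{proof}

\subsection{Boundary identities}

We recall two classical facts. For (i) see \cite[Chapter 5]{Necas} or \cite[Theorem 4.24]{McLean}, together with the density theorem of \cite{CD}. Part (ii) is Dahlberg's theorem \cite{Dahlberg}, and in the plane the theorem of F.~and M.~Riesz.

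\begin{theorem}[Normal derivatives on Lipschitz domains]\label{thm:lip}
Let $B\subset\R^{m+1}$ be a bounded Lipschitz domain with outer normal $n$.
\begin{enumerate}[(i)]
\item If $v,v'\in H^1_0(B)$ and $\Delta v,\Delta v'\in L^2(B)$, then $\|\partial_nv\|_{L^2(\partial B)}\le C\|\Delta v\|_{L^2(B)}$, and for every constant vector $c$,
\[
 \int_{\partial B}(c\cdot n)\,\partial_nv\,\partial_n\bar v'\,dS=\int_B\bigl(\Delta v\;c\cdot\nabla\bar v'+c\cdot\nabla v\;\Delta\bar v'\bigr).
\]
\item The normal derivative of the Green function of $B$ is nonzero a.e.\ on $\partial B$.
\end{enumerate}
\end{theorem}

By a partition of unity, part (i) also applies near the graph of $f$ in $\T\times\R$.

For the rest of this section fix a physical point. Let $\HH$ be the space of quasiperiodic $L^2_{\rm loc}$ functions on $\R^m$, with the inner product
\[
 (g,h)_w=\int_\T w\,g\bar h\,dx,\qquad w=1+|\nabla f|^2.
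\]
Let $\nu$ be the upward normal of the graph. If $e^{-i\alpha\cdot x}u\in V$ and $\Delta u$ is square integrable over $D$, we define the \emph{flux} $\psi_u\in\HH$ by $\psi_u(x)=w^{-1/2}\partial_\nu u(x,f(x))$.

A \emph{state} is a quasiperiodic solution of $(\Delta+\kappa^2)u=0$ in $\{y>f\}$ with $e^{-i\alpha\cdot x}u|_D\in V$. It is smooth near $y=0$, and we write
\[
 u(x,0)=\sum_ja_je^{i\xi_j\cdot x},\qquad\partial_yu(x,0)=\sum_jb_je^{i\xi_j\cdot x}.
\]
A state with zero flux vanishes, since its extension by zero solves the Helmholtz equation everywhere. The traces of the free modes on the graph are denoted by
\[
 e_j^\pm(x)=e^{i\xi_j\cdot x\pm t_jf(x)}.
\]

\begin{lemma}[Rellich and Green identities]\label{lem:rellich}
For any two states $u,u'$,
\begin{align}
 (\psi_u,\psi_{u'})_w&=\sum_j\bigl(b_j\bar b_j'-t_j^2a_j\bar a_j'\bigr),\label{eq:R0}\\
 (\nabla f\,\psi_u,\psi_{u'})_w&=\sum_ji\xi_j\bigl(b_j\bar a_j'-a_j\bar b_j'\bigr),\label{eq:R1}\\
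 (\psi_u,e_j^\pm)_w&=b_j\mp\bar t_ja_j.\label{eq:green}
\end{align}
\end{lemma}

\begin{proof}
For a constant vector $c$, the periodic field
\[
 (c\cdot\nabla u)\nabla\bar u'+(c\cdot\nabla\bar u')\nabla u-c\,(\nabla u\cdot\nabla\bar u'-\kappa^2u\bar u')
\]
is divergence free. By Theorem \ref{thm:lip}(i), the integral of its vertical component over $y=0$ equals the integral of $(c\cdot\nu)\partial_\nu u\,\partial_\nu\bar u'\,dS$ over the graph. Since $\nu\,dS=(-\nabla f,1)\,dx$, vertical $c$ gives \eqref{eq:R0} and horizontal $c$ gives \eqref{eq:R1}. Identity \eqref{eq:green} is Green's formula on $D$ for $u$ and the conjugate of $e^{i\xi_j\cdot x\pm t_jy}$.
\end{proof}

\subsection{Well-posedness of the grating problem}

The next lemma is well known \cite{EY}. We include the short proof.

\begin{lemma}[Unique solvability]\label{lem:wp}
Every physical point is good.
\end{lemma}

\begin{proof}
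Let $\B_z(v,\cdot)=0$. Then $e^{i\alpha\cdot x}v$, continued to $y>0$ by $\sum_j\hat v_je^{i\xi_j\cdot x-t_jy}$, is a state with $b_j=-t_ja_j$. From $\Im\B_z(v,v)=0$ we get $a_j=0$ for all propagating $j$. Every term on the right of \eqref{eq:R0} with $u'=u$ now vanishes. Thus the flux is zero, and $v=0$.
\end{proof}

In the same way, $e^{i\alpha\cdot x}v_l$ extends to a state $u_l$ with
\begin{equation}\label{eq:ul}
 a_j=G_{jl},\qquad b_j=\delta_{jl}-t_jG_{jl}.
\end{equation}
We write $\psi_l$ for its flux. The solution of \eqref{eq:direct} is $2t_0u_0$, and therefore
\begin{equation}\label{eq:data}
 r_j^f=2t_0R_{j0}.
\end{equation}

\subsection{Two density results}

\begin{lemma}[Completeness of the fluxes]\label{lem:flux}
The span of $\{\psi_l\}_{l\in L}$ is dense in $\HH$.
\end{lemma}

\begin{proof}
Let $g\in\HH$ be orthogonal to all $\psi_l$. For quasiperiodic, square integrable $F$ on $D$, Lemma \ref{lem:wp} gives a unique solution $u_F$ of $(\Delta+\kappa^2)u_F=F$ which vanishes on the graph and satisfies $b_j+t_ja_j=0$ for all $j$. By Theorem \ref{thm:lip}(i), there is a square integrable $h$ with $(\psi_{u_F},g)_w=\int_DF\bar h$ for all $F$.

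If $F=(\Delta+\kappa^2)\chi$ for a test function $\chi$ in $D$, then $u_F=\chi$. Hence $h$ solves the Helmholtz equation. Next let $F=e^{i\xi_l\cdot x}\rho(y)$ with $\rho\in C_c^\infty(\max f,0)$, and let $\eta$ solve $\eta''-t_l^2\eta=\rho$ with $\eta=0$ below the support of $\rho$. Then $u_F-e^{i\xi_l\cdot x}\eta$ is a multiple of $u_l$, so $\int F\bar h=0$. Thus $h=0$ for $y>\max f$, and by analyticity $h=0$ in $D$.

Consequently $(\psi_v,g)_w=0$ for every quasiperiodic $H^1$ function $v$ with $\Delta v\in L^2$ which vanishes on the graph and near $y=0$. Near a given point of the graph take $v=\chi\Gamma$, where $\Gamma$ is the Green function of a small Lipschitz domain above the graph and $\chi$ is any smooth function supported close to that point. This gives $\bar g\,\partial_\nu\Gamma=0$ near the point. By Theorem \ref{thm:lip}(ii), $g=0$.
\end{proof}

\begin{lemma}[Completeness of the free modes]\label{lem:core}
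The span of $\{e_j^\pm\}_{j\in L}$ is dense in the space $H^1_\alpha$ of quasiperiodic $H^1_{\rm loc}$ functions on $\R^m$.
\end{lemma}

\begin{proof}
Let $\mu$ be a bounded functional on $H^1_\alpha$ which annihilates all $e_j^\pm$, and put $I=(\min f-1,0)$. For quasiperiodic, square integrable $F$ on $\T\times I$, solve $(\Delta+\kappa^2)\phi_F=F$ by convolving the $j$th mode with $-e^{-t_j|y|}/(2t_j)$. The map $F\mapsto\phi_F$ is bounded from $L^2$ to $H^2$ on $\T\times I$. Since $f$ is Lipschitz, the trace $\phi\mapsto\phi(x,f(x))$ is bounded from $H^2$ to $H^1_\alpha$. Hence $\mu(\phi_F(\cdot,f))=\int F\bar h$ for some $h\in L^2$.

If $F$ is a single mode supported in $y>\max f$ or in $y<\min f$, then $\phi_F(\cdot,f)$ is a multiple of some $e_j^\pm$. So $h$ vanishes in both strips. If $F=(\Delta+\kappa^2)\chi$ for a test function $\chi$, then $\phi_F=\chi$. So $h$ solves the Helmholtz equation on each side of the graph, and it follows that $h=0$ a.e. Thus $\mu(\chi(\cdot,f))=0$ for all test functions $\chi$. Choosing $\chi$ independent of $y$ on the range of $f$ gives $\mu=0$.
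\end{proof}

\section{Unique continuation theorems}\label{sec:ucp}

For finite $S\subset L$, let $\sigma_S$ be the automorphism of $\ZZ$ which changes the sign of $t_j$ for each $j\in S$. We abbreviate $\sigma_{\{j\}}$ to $\sigma_j$.

\begin{lemma}[Change of sheet]\label{lem:flip}
Let $z$ be good. Then $\sigma_Sz$ is good if and only if $\det R[S,S]\ne0$ at $z$. In that case
\begin{equation}\label{eq:flip}
 G(\sigma_Sz)=G-G[L,S]\,R[S,S]^{-1}G[S,L],
\end{equation}
and for finite $I,J\subset L\setminus S$ with $|I|=|J|$,
\begin{equation}\label{eq:border}
 \det R[I,J](\sigma_Sz)=\frac{\det R[I\cup S,J\cup S]}{\det R[S,S]}.
\end{equation}
The right-hand sides are evaluated at $z$, and the indices in $S$ are listed last.
\end{lemma}

\begin{proof}
We have $\B_{\sigma_Sz}(v,\phi)=\B_z(v,\phi)-\sum_{j\in S}2t_j\hat v_j\overline{\hat\phi_j}$. This finite rank perturbation is invertible exactly when $\diag(1/(2t_j))_{j\in S}-G[S,S]=-R[S,S]$ is, and the resolvent formula gives \eqref{eq:flip}. For indices outside $S$, \eqref{eq:flip} says that $R(\sigma_Sz)$ is the Schur complement of $R[S,S]$ in $R$. This implies \eqref{eq:border}.
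\end{proof}

The following lemma is needed only when $m=1$ and $2\kappa\in L$.

\begin{lemma}[Remote modes]\label{lem:remote}
Let $z=(\alpha,t)$ be good, with $\alpha$ real. Then $\sigma_kz$ is good for all large $k\in L$, and $R_{jl}(\sigma_kz)\to R_{jl}(z)$ as $|k|\to\infty$, for all $j,l$.
\end{lemma}

\begin{proof}
First let $z$ be physical. Fix a finite set $F$ containing the set $P$ of propagating indices, and let $k\notin F$ be large. The imaginary part of $\B_z(v_k,v_k)=\overline{G_{kk}}$ gives $\sum_{j\in P}|t_j||R_{jk}|^2=\Im R_{kk}$. By \eqref{eq:R0} and \eqref{eq:ul},
\[
 0<\|\psi_k\|_w^2=-2t_k\Re R_{kk}+2\sum_{j\in P}|t_j|^2|R_{jk}|^2\le2(t_k+\kappa)|R_{kk}|.
\]
In particular $R_{kk}\ne0$, so $\sigma_kz$ is good. Now apply \eqref{eq:R0} to $u_k$ and $u_l$ with $l\in F$. The term $j=k$ is $-t_k\overline{R_{kl}}$, and the terms with $j\notin F\cup\{k\}$ vanish. Hence, with $C$ independent of $k$,
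\[
 t_k|R_{kl}|\le C\,(t_k|R_{kk}|)^{1/2}+C\sum_{j\in F}|R_{jk}|.
\]
By Lemma \ref{lem:sym}(iii), the same holds for $R^T$. Summing both inequalities over $l\in F$ and absorbing the last terms, we get
\[
 \sum_{l\in F}\bigl(|R_{kl}|+|R_{lk}|\bigr)\le C\,t_k^{-1/2}|R_{kk}|^{1/2}.
\]
Thus $R_{jk}R_{kl}/R_{kk}\to0$ for $j,l\in F$, which is the claim by \eqref{eq:flip}.

In general $z=\sigma_Sz_0$ with $z_0$ physical, and $\det R[S,S](z_0)\ne0$. By the first part, $\det R[S,S](\sigma_kz_0)\neq0$ for large $k$. Apply Lemma \ref{lem:flip} at $\sigma_kz_0$ and pass to the limit in \eqref{eq:flip}.
\end{proof}

From now on, $R^1$ and $R^2$ denote the reflection matrices of two profiles $f_1$ and $f_2$.

\begin{theorem}[Antilocality]\label{thm:anti}
The good points are dense in $\ZZ$. Let $\Pi$ be a polynomial with complex coefficients in finitely many entries of $R^1$ and $R^2$. If $\Pi$ vanishes at the physical points above a subset of $\R^m$ of positive measure, then $\Pi$ vanishes at every good point.
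\end{theorem}

\begin{proof}
By Lemma \ref{lem:wp} and the identity theorem, some component of $\ZZ$ contains good points, and $\Pi$ vanishes at all of them. The maps $\sigma_S$ act transitively on the fibres of $\ZZ$, and hence on its components.

Suppose that $m\ge2$, or that $m=1$ and $2\kappa\notin L$. Then the real sphere $|\alpha+j|=\kappa$ contains a point which lies on no $Q_l$ with $l\ne j$. A small loop around $Q_j$ near this point changes the sign of $t_j$ and of no other $t_l$. Therefore $\ZZ$ is connected, and the theorem follows.

Now let $m=1$ and $2\kappa\in L$. A loop around $\alpha=-\kappa-j$ changes the signs of $t_j$ and $t_{j+2\kappa}$ only. So for each component $\mathcal C$ we have $\sigma_k\mathcal C=\sigma_j\mathcal C$ whenever $k\in j+2\kappa\Z$. If $\mathcal C$ contains good points, it contains good points above a real interval, and Lemma \ref{lem:remote} shows that $\sigma_j\mathcal C$ contains good points. Hence every component does. If $\Pi$ vanishes on $\sigma_j\mathcal C$, let $k\to\infty$ in $j+2\kappa\Z$. By Lemma \ref{lem:remote}, $\Pi$ vanishes at the good points of $\mathcal C$ with real $\alpha$, and hence on $\mathcal C$. Thus $\Pi$ vanishes on every component.
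\end{proof}

By Theorem \ref{thm:anti}, the polynomials $\Pi$, viewed as functions on the good points, form an integral domain. Let $\mathcal M$ be its field of fractions. Unless a point of $\ZZ$ is specified, equalities and ranks involving reflection matrices are understood over $\mathcal M$.

\begin{corollary}[Propagation of identities between minors]\label{cor:minors}
\leavevmode
\begin{enumerate}[(i)]
\item Every finite principal minor of $R$ is nonzero.
\item If $\det R[I,J]=0$, then $\det R[J,I]=0$, $\det R[I+p,J+p]=0$ for all $p\in L$, and $\det R[I\cup S,J\cup S]=0$ for all finite $S$ disjoint from $I\cup J$.
\item If $r_0^{f_1}=r_0^{f_2}$ on a set of positive measure, then $\det R^1[S,S]=\det R^2[S,S]$ for all finite $S\subset L$.
\end{enumerate}
\end{corollary}

\begin{proof}
The points $z$ for which both $z$ and $\sigma_Sz$ are good are dense, so (i) follows from Lemma \ref{lem:flip}. The first claim in (ii) holds at physical points by Lemma \ref{lem:sym}(iv), and hence everywhere. The other two follow from Lemma \ref{lem:sym}(i) and \eqref{eq:border}.

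In (iii), Theorem \ref{thm:anti} and \eqref{eq:data} give $R^1_{00}=R^2_{00}$. By Lemma \ref{lem:sym}(i), $R^1_{jj}=R^2_{jj}$ for all $j$. Evaluate this at $\sigma_Sz$ with $j\notin S$. By \eqref{eq:border}, the quotient of the principal minors for $S\cup\{j\}$ and for $S$ is the same for both profiles. Induction on $|S|$ completes the proof.
\end{proof}

\section{Recovery from equivalent states}\label{sec:states}

For a profile $f$ and $p\in L$, consider the entire function
\[
 A_f(p,s)=\int_\T e^{-ip\cdot x+sf(x)}\,dx,\qquad s\in\C.
\]
It satisfies $\partial_sA_f(p,0)=\hat f(p)$. At a physical point, for evanescent $j,l$ and signs $\epsilon,\epsilon'$,
\begin{equation}\label{eq:gram}
 \int_\T e_l^{\epsilon}\,\overline{e_j^{\epsilon'}}\,dx=A_f(j-l,\epsilon t_l+\epsilon't_j).
\end{equation}

\begin{theorem}[Recovery from states known up to phases]\label{thm:states}
Suppose that at one physical point $R^2=\Theta R^1\Theta^{-1}$, where $\Theta=\diag(\theta_j)$ and $|\theta_j|=1$. Then $f_2=f_1(\cdot+x_0)+c$ for some $x_0\in\R^m$ and $c\in\R$. Moreover, for evanescent $j,l$,
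\begin{equation}\label{eq:AA}
 A_{f_1}(j-l,t_l+t_j)=\theta_l\bar\theta_j\,A_{f_2}(j-l,t_l+t_j).
\end{equation}
\end{theorem}

\begin{proof}
We mark the objects belonging to $f_1$ and $f_2$ by the indices $1$ and $2$. By \eqref{eq:ul}, the linear map $u_l^1\mapsto\theta_lu_l^2$ multiplies each pair $(a_j,b_j)$ by $\theta_j$. It therefore preserves the right-hand sides of \eqref{eq:R0} and \eqref{eq:R1}. By \eqref{eq:R0} and Lemma \ref{lem:flux}, the map $\psi_l^1\mapsto\theta_l\psi_l^2$ extends to a unitary operator $U\colon\HH_1\to\HH_2$. Then \eqref{eq:R1} and \eqref{eq:green} give
\begin{equation}\label{eq:intertwine}
 U(g\,\nabla f_1)=(Ug)\,\nabla f_2\quad(g\in\HH_1),\qquad Ue_{j,1}^\pm=\theta_je_{j,2}^\pm.
\end{equation}
The first identity implies $U(w_1^{-1}g)=w_2^{-1}Ug$. So $U$ is also unitary for the unweighted inner product, and \eqref{eq:AA} follows from \eqref{eq:gram}.

The free modes satisfy $\nabla e_j^\pm=(i\xi_j\pm t_j\nabla f)e_j^\pm$. Together with \eqref{eq:intertwine}, this gives $\nabla Ug=U\nabla g$ for all $g$ in the span of the $e_{j,1}^\pm$. By Lemma \ref{lem:core}, the same holds for all $g\in H^1_\alpha$. Hence $Ue^{i\xi_j\cdot x}=\omega_je^{i\xi_j\cdot x}$ with $|\omega_j|=1$. The first identity in \eqref{eq:intertwine} now reads
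\[
 \omega_{j+p}\,\hat f_1(p)=\omega_j\,\hat f_2(p)\qquad(j,p\in L,\ p\ne0).
\]
The $p$ for which $\omega_{j+p}/\omega_j$ is independent of $j$ form a subgroup of $L$, and on it this quotient is a character. Such a character has the form $e^{ip\cdot x_0}$. The subgroup contains every $p$ with $\hat f_1(p)\ne0$. Thus $\hat f_2(p)=e^{ip\cdot x_0}\hat f_1(p)$ for all $p\ne0$.
\end{proof}

\section{A coupling theorem and global uniqueness}\label{sec:coupling}

It remains to deduce the hypothesis of Theorem \ref{thm:states} from the equality of principal minors. The algebraic input is the following.

\begin{theorem}[Loewy, {\cite{Loewy}}]\label{thm:loewy}
Let $M$ be an irreducible square matrix of size at least four over a field. Suppose that for every partition of the indices into sets $X,Y$ with at least two elements each, $M[X,Y]$ or $M[Y,X]$ has rank at least two. If $M'$ has the same principal minors as $M$, then $M'$ or its transpose is diagonally similar to $M$.
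\end{theorem}

To verify the rank condition, we transfer it to the explicit matrix \eqref{eq:gram}. We write $X^c=L\setminus X$. By Corollary \ref{cor:minors}(ii), $R[X,X^c]$ and $R[X^c,X]$ have the same rank.

\begin{lemma}[Transfer to the free modes]\label{lem:transfer}
Let $\rank R[X,X^c]=\rho<\infty$. At every physical point there is a bounded operator $K$ on $\HH$, of rank at most $(8m+2)\rho$, such that
\[
 \int_\T e_l^\epsilon\,\overline{e_j^{\epsilon'}}\,dx=(Ke_l^\epsilon,e_j^{\epsilon'})_w\qquad(l\in X,\ j\in X^c,\ \epsilon,\epsilon'\in\{+,-\}).
\]
\end{lemma}

\begin{proof}
In the span of $\{u_l\}_{l\in X}$, consider the states with $a_j=0$ for all $j\in X^c$. They form a subspace of codimension at most $\rho$, and by \eqref{eq:ul} they also have $b_j=0$ for $j\in X^c$. Let $\HH_X$ be the closure of the set of their fluxes, and define $\HH_{X^c}$ in the same way. By Lemma \ref{lem:rellich}, $\HH_{X^c}$ is orthogonal to $\HH_X$, to each $(\partial_if)\HH_X$, and to $e_l^\pm$ for $l\in X$. The same is true with $X$ and $X^c$ exchanged. By Lemma \ref{lem:flux}, the orthogonal projection $P_0$ onto $(\HH_X\oplus\HH_{X^c})^\perp$ has rank at most $2\rho$.

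Let $P$ be the orthogonal projection onto $\HH_{X^c}^\perp$. Then $(1-P)(\partial_if)P=(1-P)(\partial_if)P_0$, so the commutator $[P,\partial_if]$ has rank at most $4\rho$. Hence $[P,w]$ and $[w^{-1},P]=w^{-1}[P,w]w^{-1}$ have rank at most $8m\rho$. For $e=e_l^\epsilon$ and $e'=e_j^{\epsilon'}$ we have $Pe=e$ and $Pe'=P_0e'$. Therefore
\[
 \int_\T e\,\bar e'\,dx=(w^{-1}Pe,e')_w=\bigl(([w^{-1},P]+P_0w^{-1})e,e'\bigr)_w.\qedhere
\]
\end{proof}

\begin{lemma}[Separation]\label{lem:sep}
\leavevmode
\begin{enumerate}[(i)]
\item If $R_{bd}=0$ with $b\ne d$, then $R[X,X^c]=0$ for some $X$ with $b\in X$ and $d\in X^c$.
\item If $a,b,c,d\in L$ are distinct, $R_{ac}\ne0$ and $\det R[\{a,b\},\{c,d\}]=0$, then $\rank R[X,X^c]=1$ for some $X$ with $a,b\in X$ and $c,d\in X^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), put $H=R$ and $L'=L\setminus\{b,d\}$. In case (ii), put $H_{jl}=R_{jl}-R_{jc}R_{al}/R_{ac}$ and $L'=L\setminus\{a,b,c,d\}$. In both cases Corollary \ref{cor:minors}(ii) gives
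\[
 \det H[\{b\}\cup S,\{d\}\cup S]=0\qquad\text{for all finite }S\subset L'.
\]
Draw an arrow from $j$ to $l$ when $H_{jl}\ne0$. Suppose there were a path $b=j_0,j_1,\dots,j_{k+1}=d$ with inner vertices in $L'$. For a shortest such path, $H[\{j_0,\dots,j_k\},\{j_1,\dots,j_{k+1}\}]$ is triangular with nonzero diagonal, which is impossible.

Let $X'$ consist of $b$ and the points of $L'$ that can be reached from $b$ through $L'$. In case (i), take $X=X'$. In case (ii), take $X=X'\cup\{a\}$, and note that row $a$ and column $c$ of $H$ vanish. In both cases $H[X,X^c]=0$, which is the claim.
\end{proof}

Let $L_f$ be the subgroup of $L$ generated by $\{p:\hat f(p)\ne0\}$.

\begin{lemma}[No missing orders]\label{lem:entries}
We have $R_{jl}\ne0$ if and only if $j-l\in L_f$.
\end{lemma}

\begin{proof}
If $j-l\notin L_f$, choose $x_0$ such that $e^{ip\cdot x_0}=1$ for $p\in L_f$ and $e^{i(j-l)\cdot x_0}\ne1$. Then $f(\cdot+x_0)=f$, and $R_{jl}=0$ by Lemma \ref{lem:sym}(ii).

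Conversely, let $R_{bd}=0$. Then $b\ne d$ by Corollary \ref{cor:minors}(i), and we take $X$ from Lemma \ref{lem:sep}(i). For $l\in X$ and $j\in X^c$, Lemma \ref{lem:transfer} gives $A_f(j-l,t_l+t_j)=0$ for all large regular $\alpha$. The numbers $t_l+t_j$ fill an interval, so $A_f(j-l,\cdot)\equiv0$ and $\hat f(j-l)=0$. Hence $X+L_f=X$, and so $b-d\notin L_f$.
\end{proof}

For the next three statements we assume that $L_f=L$. Then $f$ is not constant and no entry of $R$ vanishes. A \emph{cut} is a nonempty proper subset $X\subset L$ with $\rank R[X,X^c]=1$. Equivalently, the rows indexed by $X$ are proportional on $X^c$. Complements and translates of cuts are cuts. So is a pointwise limit of cuts, and so is the union of a sequence of cuts in which consecutive members intersect, provided the resulting set is nonempty and proper.

The next lemma is in the spirit of Luecking's theorem on Toeplitz operators of finite rank \cite{Luecking}. For $m=1$ its proof uses singular sources, as in \cite{Isakov,Kirsch}.

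\begin{lemma}[No periodic cuts]\label{lem:periodic}
If $X$ is a cut and $p\in L\setminus\{0\}$, then $X+p\ne X$.
\end{lemma}

\begin{proof}
Suppose that $X+p=X$. Since $L_f=L$, after translating $X$ we can find $q$ with $\hat f(q)\ne0$, $0\in X$ and $q\in X^c$. Then $\Z p\subset X$ and $q+\Z p\subset X^c$. Put $\rho_0=8m+2$.

\emph{The case $m\ge2$.} Let $\omega\in\R^m$ be a unit vector, and let $\alpha=\lambda\omega$ tend to infinity through regular points. Then $t_j-t_l\to\omega\cdot(j-l)$. Apply Lemma \ref{lem:transfer} and \eqref{eq:gram} to $e_l^-$ with $l\in\Z p$ and to $e_j^+$ with $j\in q+\Z p$. In the limit we find that the Toeplitz matrix $(c_{k'-k}(\omega))_{k,k'\in\Z}$, where
\[
 c_k(\omega)=A_f\bigl(q+kp,\ \omega\cdot(q+kp)\bigr),
\]
has rank at most $\rho_0$.

Choose a unit vector $n\perp p$ such that $q$ lies in the span of $p$ and $n$, and put $\omega(\zeta)=\sin\zeta\,p/|p|+\cos\zeta\,n$. The minors are entire in $\zeta$, so the rank bound also holds for $\zeta=i\eps$ with $\eps$ real. There
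\[
 c_k=\int_\T e^{-iq\cdot x+(\omega\cdot q)f(x)}\,e^{-ikp\cdot T(x)}\,dx,\qquad T(x)=x-\sinh\eps\,f(x)\,\frac p{|p|}.
\]
For small $\eps$, the map $T$ is a bi-Lipschitz homeomorphism of $\T$. Thus $c_k\to0$ as $|k|\to\infty$, by the Riemann--Lebesgue lemma. If $c_0\ne0$, then principal submatrices with widely spaced indices are close to $c_0$ times the identity, and the rank is infinite. Hence $A_f(q,\omega(i\eps)\cdot q)=0$ for all small $\eps$. Since $\omega(\zeta)\cdot q$ is not constant, $A_f(q,\cdot)\equiv0$. This contradicts $\hat f(q)\ne0$.

\emph{The case $m=1$.} After scaling, $L=\Z$ and $p\ge1$. Put $\ell=2\pi/p$ and fix a physical point. For $r\in\{0,q\}$ and $y<0$, let
\[
 \Phi_r(x,y)=\sum_{l\in r+p\Z}e^{i\xi_lx+t_ly}.
\]
This is $2\ell$ times the $y$-derivative of the quasiperiodic fundamental solution of $-\Delta-\kappa^2$ with period $\ell$. It therefore extends real analytically to $\R^2\setminus(\ell\Z\times\{0\})$, satisfies $\Phi_r(x+\ell,y)=e^{i(\alpha+r)\ell}\Phi_r(x,y)$, and near the origin
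\begin{equation}\label{eq:pole}
 \Phi_r(x,y)=-\frac2p\,\frac y{x^2+y^2}+O(1).
\end{equation}
Let $f_{(k)}=f(\cdot+k\ell)$. For $Z,Z'\in\R^2$ above the level $\max f$, consider
\begin{align*}
 E(Z,Z')&=\int_0^{2\pi}\Phi_0\bigl((x,f(x))-Z\bigr)\,\overline{\Phi_q\bigl((x,f(x))-Z'\bigr)}\,dx\\
 &=\sum_{k=0}^{p-1}e^{-iqk\ell}\int_0^\ell\Phi_0\bigl((x,f_{(k)}(x))-Z\bigr)\,\overline{\Phi_q\bigl((x,f_{(k)}(x))-Z'\bigr)}\,dx.
\end{align*}
The two factors in the first line are uniformly convergent series in the $e_l^+$ with $l\in X$ and in the $e_j^+$ with $j\in X^c$, respectively. By Lemma \ref{lem:transfer},
\begin{equation}\label{eq:detE}
 \det\bigl(E(Z_i,Z_{i'})\bigr)_{i,i'=0}^{\rho_0}=0.
\end{equation}

The continuous function $F=\sum_{k=0}^{p-1}e^{-iqk\ell}f_{(k)}$ is not identically zero on $(0,\ell)$, because $\hat f(q)\ne0$. Choose an open interval $I\subset(0,\ell)$ on which $F\ne0$. After shrinking $I$ finitely many times, any two of the $f_{(k)}$ are either identical or nowhere equal on $I$. In the part of the integral over $I$, combine identical graphs and add their weights $e^{-iqk\ell}$. Since $F\ne0$, some total weight is nonzero. Let $g$ be the highest graph over $I$ with a nonzero total weight $\gamma$. The graphs with total weight zero drop out, so $E$ extends real analytically to $O\times O$, where $O=\{(x,y):x\in I,\ y>g(x)\}$. As $O$ is connected, \eqref{eq:detE} holds for all $Z_i\in O$.

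Take $Z_i=(x_i,g(x_i)+\eps)$ with distinct $x_i\in I$. Since $g$ is Lipschitz, $|(x,g(x))-Z_i|$ is comparable to $|x-x_i|+\eps$. By \eqref{eq:pole}, as $\eps\to0$,
\[
 E(Z_i,Z_{i'})=\delta_{ii'}\,\frac{4\gamma}{p^2}\int_I\frac{(g(x_i)+\eps-g(x))^2}{|(x,g(x))-Z_i|^4}\,dx+O(|\log\eps|).
\]
The integral is at least $c/\eps$ for some $c>0$, as one sees by restricting it to a small multiple of $[-\eps,\eps]$ around $x_i$. This contradicts \eqref{eq:detE}.
\end{proof}

\begin{lemma}[Cuts have finite boundary]\label{lem:boundary}
If $X$ is a cut and $d\in L$, then only finitely many $l\in X$ satisfy $l+d\notin X$.
\end{lemma}

\begin{proof}
Suppose that $l_n\in X$, $l_n+d\notin X$ and $|l_n|\to\infty$. Fix a physical point. After passing to a subsequence, $X-l_n$ converges pointwise to a set $Y$. We have $0\in Y$ and $d\notin Y$, so $Y$ is a cut. We may also assume that the probability measures $\mu_n$ proportional to $e^{2t_{l_n}f}dx$ converge weakly to a measure $\mu$. Since $t_{l_n}\to+\infty$, the limit $\mu$ is supported in $T=\{f=\max f\}\ne\T$.

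Let $\tilde e_l=e_l^+/\|e_l^+\|_{L^2(\T)}$. These functions tend weakly to zero as $|l|\to\infty$. Indeed, if $|T|=0$, their mass concentrates on sets of arbitrarily small measure. If $|T|>0$, then $|\tilde e_l|\to|T|^{-1/2}\mathbf 1_T$ in $L^2$, and the Riemann--Lebesgue lemma applies. Hence $K\tilde e_l\to0$ in norm, where $K$ is the operator of Lemma \ref{lem:transfer} for $X$.

Let $j\in Y$ and $j'\in Y^c$. The differences $t_{l_n+j}-t_{l_n}$ and $t_{l_n+j'}-t_{l_n}$ are bounded, and $\int|f-\max f|\,d\mu_n\to0$. Therefore
\[
 \int_\T e^{i(j-j')\cdot x}\,d\mu=\lim_{n\to\infty}\int_\T\tilde e_{l_n+j}\,\overline{\tilde e_{l_n+j'}}\,dx=\lim_{n\to\infty}(K\tilde e_{l_n+j},\tilde e_{l_n+j'})_w=0.
\]
Since $\mu$ is not the Haar measure, there is $p\ne0$ with $\hat\mu(\pm p)\ne0$. It follows that $Y+p=Y$, contrary to Lemma \ref{lem:periodic}.
\end{proof}

\begin{theorem}[Coupling of the modes]\label{thm:coupling}
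Let $L_f=L$, and suppose that $\det R[\{a,b\},\{c,d\}]=0$ for some distinct $a,b,c,d\in L$. Then $m=1$, and every half-line in $L$ is a cut.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:sep}(ii), there is a cut $X$ such that $X$ and $X^c$ each have at least two elements. If $X$ is finite, then $\bigcup_{k\ge0}(X+k(b-a))$ is a cut, because consecutive translates intersect. It is infinite and has infinite complement. If $X^c$ is finite, we argue in the same way with $X^c$. We may thus assume that $X$ and $X^c$ are both infinite.

Identify $L$ with $\Z^m$. By Lemma \ref{lem:boundary}, outside a large cube no point of $X$ has a nearest neighbour in $X^c$. For $m\ge2$ this is impossible, since the complement of a cube is connected. Hence $m=1$. After taking the complement if necessary, $X$ is bounded below and contains all large integers. Then $\bigcup_{k\ge0}(X+k)$ is a half-line and a cut, and the other half-lines are obtained by translation and complementation.
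\end{proof}

\begin{proposition}[Diagonal similarity]\label{prop:similar}
Let $L_{f_1}=L_{f_2}=L$, and suppose that $R^1$ and $R^2$ have the same finite principal minors. Then $R^2$ or $(R^2)^T$ equals $\Theta R^1\Theta^{-1}$ for an invertible diagonal matrix $\Theta$ over $\mathcal M$.
\end{proposition}

\begin{proof}
Suppose first that one of the two matrices has no vanishing minor as in Theorem \ref{thm:coupling}. Then Theorem \ref{thm:loewy} applies to every finite set of at least four indices. One of its two alternatives holds along an increasing sequence of finite sets which contain $0$ and exhaust $L$. No entry vanishes, so on each set the diagonal matrix is unique once $\theta_0=1$. These diagonal matrices are therefore compatible and define $\Theta$.

Otherwise Theorem \ref{thm:coupling} applies to both matrices. We identify $L$ with $\Z$, and every half-line is a cut for both. For $k=1,2$ put
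\[
 \gamma_k=R^k_{01}R^k_{12}R^k_{20},\qquad\gamma_k'=R^k_{10}R^k_{21}R^k_{02}.
\]
The principal minors of order two give $R^1_{jl}R^1_{lj}=R^2_{jl}R^2_{lj}$, and hence $\gamma_1\gamma_1'=\gamma_2\gamma_2'$. Those of order three then give $\gamma_1+\gamma_1'=\gamma_2+\gamma_2'$. After transposing $R^2$ if necessary, $\gamma_1=\gamma_2$ and $\gamma_1'=\gamma_2'$. By Lemma \ref{lem:sym}(i), the same equalities hold for any three consecutive indices.

Choose $\Theta$ so that $R^2$ and $\Theta R^1\Theta^{-1}$ agree at all positions $(j,j+1)$. By the preceding equalities, they agree whenever $|j-l|\le2$. Since half-lines are cuts, each of these two matrices, and each of their transposes, satisfies
\[
 M_{jl}\,M_{j+1,l-1}=M_{j,l-1}\,M_{j+1,l}\qquad(l\ge j+3).
\]
Induction on $|j-l|$ shows that they are equal.
\end{proof}

\begin{theorem}[Global uniqueness from the specular coefficient]\label{thm:global}
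Let $m\ge1$ and $\kappa>0$, and let $f_1,f_2$ be real $\Lambda$-periodic Lipschitz functions on $\R^m$. Let $W\subset\{|\alpha|<\kappa\}$ be a set of regular points with positive Lebesgue measure. Then
\[
 r_0^{f_1}(\alpha)=r_0^{f_2}(\alpha)\qquad\text{for all }\alpha\in W
\]
if and only if there is $x_0\in\R^m$ such that $f_2(x)\equiv f_1(x_0+x)$ or $f_2(x)\equiv f_1(x_0-x)$.
\end{theorem}

\begin{proof}
Translation and inversion preserve $r_0$, by Lemma \ref{lem:sym}(ii) and (iii). Conversely, assume that the data agree. By Corollary \ref{cor:minors}(iii), $R^1$ and $R^2$ have the same principal minors. In particular $R^1_{jl}R^1_{lj}=R^2_{jl}R^2_{lj}$, and Lemma \ref{lem:entries} gives $L_{f_1}=L_{f_2}$.

It is enough to show that $f_2=f_1(x_0\pm\cdot\,)+c$ for some constant $c$. Indeed, we then have $r_0^{f_2}=e^{2t_0c}r_0^{f_1}$. By Corollary \ref{cor:minors}(i) and Theorem \ref{thm:anti}, $r_0^{f_1}\ne0$ a.e. So $e^{2t_0c}=1$ on a set of positive measure, and $c=0$.

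If $L_{f_1}=\{0\}$, both profiles are constant and we are done. Otherwise write $x=x'+x''$ and $\alpha=\alpha'+\alpha''$, where the first components lie in the span of $L_{f_1}$ and the second are orthogonal to it. Both profiles depend only on $x'$, and are periodic in $x'$ with dual lattice $L_{f_1}$. By uniqueness, the solution of \eqref{eq:direct} is $e^{i\alpha''\cdot x''}$ times the solution of the same problem in the variables $(x',y)$, with wave number $(\kappa^2-|\alpha''|^2)^{1/2}$. By Fubini's theorem, we can fix $\alpha''$ so that the corresponding slice of $W$ has positive measure. We may therefore assume that $L_{f_1}=L_{f_2}=L$.

By Proposition \ref{prop:similar} and Lemma \ref{lem:sym}(iii), after replacing $f_2$ by $f_2(-\,\cdot)$ if necessary, $R^2=\Theta R^1\Theta^{-1}$ with $\theta_j=R^2_{j0}/R^1_{j0}$. By Theorem \ref{thm:anti}, for almost every regular $\alpha$ no entry of $R^1$ or $R^2$ vanishes at the physical point $z=(\alpha,t)$. Fix such a point and evaluate $\Theta$ there.

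We have $(\alpha,\bar t)=\sigma_Sz$, where $S$ is the set of propagating indices. Formula \eqref{eq:flip} is compatible with conjugation by diagonal matrices. So $R^2=\Theta R^1\Theta^{-1}$ also holds at $(\alpha,\bar t)$, with the same numbers $\theta_j$. By Lemma \ref{lem:sym}(iv), at $z$ we thus have
\[
 \overline{R^2_{lj}}=\frac{\theta_j}{\theta_l}\,\overline{R^1_{lj}}\qquad\text{and}\qquad R^2_{lj}=\frac{\theta_l}{\theta_j}\,R^1_{lj}.
\]
Hence $|\theta_j|=|\theta_0|=1$ for all $j$, and Theorem \ref{thm:states} completes the proof.
\end{proof}

\begin{corollary}[Recovery from several propagating orders]\label{cor:far}
Let $P\subset L$ generate $L_{f_1}$. Suppose that for each $p\in P\cup\{0\}$ the functions $r_p^{f_1}$ and $r_p^{f_2}$ agree on a set of positive measure. Then $f_1=f_2$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:global}, $L_{f_1}=L_{f_2}$. The set $P'=\{p\in L_{f_1}:R^1_{p0}=R^2_{p0}\}$ contains $P\cup\{0\}$, by Theorem \ref{thm:anti}. Let $p,q\in P'$ with $q\notin\{0,p\}$. Evaluating $R^1_{p0}=R^2_{p0}$ at $\sigma_qz$ shows that $R_{pq}R_{q0}/R_{qq}$ is the same for both profiles. By Lemma \ref{lem:entries}, $R^1_{pq}=R^2_{pq}$, that is, $p-q\in P'$. So $P'$ is a group and equals $L_{f_1}$, which gives $R^1=R^2$. Now \eqref{eq:AA} holds with $\theta_j=1$ for all large regular $\alpha$. Hence $A_{f_1}=A_{f_2}$, and $\hat f_1=\hat f_2$.
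\end{proof}

For $m=1$, these two results describe exactly what the complete far field at one frequency determines. Let $\ell$ be the least period of a nonconstant profile. If the wavelength $2\pi/\kappa$ is less than $2\ell$, the order $2\pi/\ell$ propagates for an interval of directions, and the profile is determined. Otherwise all propagating orders except the specular one vanish, and the profile is determined precisely up to translation and inversion.

\begin{remark}[Comparison with perturbative methods]
A formal expansion of \eqref{eq:direct} for small $f$, which is not used above, gives
\[
 r_0^f=-1-2t_0\hat f(0)-2t_0\sum_{j\in L}t_j\,|\hat f(j)|^2+\cdots.
\]
The shape is absent from the linear term. It first appears in the coefficients of the branched functions $t_j$, and Corollary \ref{cor:minors} is an exact form of this observation, valid for profiles of any size.

The argument has limits. It uses the complex coefficient $r_0^f$ and not just the intensity $|r_0^f|^2$. It relies on analytic continuation and gives no stability estimate. Finally, the Dirichlet condition and the graph property enter through the positivity of the left-hand side of \eqref{eq:R0}, so sound-hard and penetrable gratings are not covered.
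\end{remark}

\end{document}
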